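# The exact exponential rates of subset synchronization and careful synchronization of binary automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vorel proved that binary strongly connected automata with $n$ states can require words of length $2^{n/61}$ for subset synchronization and $2^{n/36}$ for careful synchronization. These bounds were later raised to about $3^{n/6}$ and $2^{n/3}$. We determine both growth rates: the thresholds are $2^{n/2+o(n)}$ and $3^{n/3+o(n)}$. The first result includes a new upper bound, valid over every alphabet. The second disproves a conjecture of Ryzhikov. We also show that without strong connectivity the binary subset synchronization threshold is $2^n$ up to a polynomial factor.

## 1. Introduction

A *partial finite automaton* (PFA) $A$ consists of a finite set $Q$ of states and a finite alphabet whose letters act on $Q$, on the right, as partial maps. It is a *DFA* if all letters are total, and *binary* if it has two letters. It is *strongly connected* if every state is reachable from every other.

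A word $w$ is *defined on* $S\subseteq Q$ if $qw$ is defined for all $q\in S$. We then call the states of $Sw$ *active*. The word *resets* $S$ if it is defined on $S$ and $|Sw|=1$. If such a word exists, $\operatorname{rt}(A,S)$ denotes the least length of one. We study two thresholds:

- $\operatorname{car}(n)$ is the maximum of $\operatorname{rt}(A,Q)$ over PFAs with at most $n$ states in which $Q$ can be reset (*careful synchronization*).
- $\operatorname{sub}(n)$ is the maximum of $\operatorname{rt}(A,S)$ over DFAs with at most $n$ states and subsets $S$ that can be reset (*subset synchronization*).

A subscript $2$ restricts the maximum to binary automata, and a superscript $\mathrm{sc}$ to strongly connected ones.

### Previous results

The main theorem of Vorel [14] states that $\operatorname{sub}_2^{\mathrm{sc}}(n)\ge 2^{n/61}$ and $\operatorname{car}_2^{\mathrm{sc}}(n)\ge 2^{n/36}$ for infinitely many $n$. To my knowledge, the best bounds to date are the following.

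**Careful synchronization.** Over unrestricted alphabets, Rystsov [12] proved $\operatorname{car}(n)=3^{n/3+o(n)}$; see also Martyugin [8]. De Bondt, Don and Zantema [4] proved $\operatorname{car}_2^{\mathrm{sc}}(n)=\Omega(2^{n/3}n^{-3/2})$. Ryzhikov [13] obtained the lower bounds $2^{(n-4)/3}$ for two letters and $4^{(n-4)/5}$ for three letters, and conjectured that these rates are tight.

**Subset synchronization.** Over unrestricted alphabets, Burkhard [5] proved $\operatorname{sub}(n)=\Omega(2^n/\sqrt n)$, and de Bondt [3] proved $\operatorname{sub}^{\mathrm{sc}}(n)=\Omega(2^{n/2}/\sqrt n)$. For two letters, de Bondt [3] proved $\operatorname{sub}_2(n)=\Omega((3-\varepsilon)^{n/3})$ and $\operatorname{sub}_2^{\mathrm{sc}}(n)=\Omega((3-\varepsilon)^{n/6})$. I know of no earlier upper bound on $\operatorname{sub}^{\mathrm{sc}}(n)$ with exponential base below $2$.

### New results

**Theorem 1.** There is an absolute constant $C$ such that, for all sufficiently large $n$:

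(a) $\operatorname{car}_2^{\mathrm{sc}}(n)\ge n^{-C}\,3^{n/3}$;

(b) $\operatorname{sub}_2(n)\ge n^{-C}\,2^{n}$;

(c) $\operatorname{sub}_2^{\mathrm{sc}}(n)\ge n^{-C}\,2^{n/2}$.

**Theorem 2.** Over arbitrary alphabets, $\operatorname{sub}^{\mathrm{sc}}(n)\le 2^{n/2+O(\sqrt{n\log n})}$.

Together with Rystsov's upper bound and the trivial bound $\operatorname{sub}(n)\le 2^n$, these theorems determine all three exponential bases.

| Threshold | Lower bound in [14] | Best previous lower bound | Previous upper bound | Exact base |
|---|---|---|---|---|
| $\operatorname{car}_2^{\mathrm{sc}}$ | $2^{1/36}$ | $2^{1/3}\approx1.260$ | $3^{1/3}$ | $3^{1/3}\approx1.442$ |
| $\operatorname{sub}_2^{\mathrm{sc}}$ | $2^{1/61}$ | $3^{1/6}\approx1.201$ | $2$ | $\sqrt2\approx1.414$ |
| $\operatorname{sub}_2$ | $2^{1/21}$ | $3^{1/3}\approx1.442$ | $2$ | $2$ |

In each case, two letters give the same exponential rate as arbitrarily many. Subexponential gaps between the bounds remain.

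Theorem 1(b) also gives a semigroup generated by two transformations of $n$ points whose diameter is at least $n^{-C}2^n$. The previous rate for two generators was $4^{n/5}$, while the rate $2^n$ was known for a sufficiently large constant number of generators [13].

### Method

For the lower bounds, we store a counter in a queue that *every* letter shifts in the same way. Only $O(\log n)$ states distinguish between letters, so passing to two letters costs only $O(\log n)$ extra states.

For the upper bound, we show that a strongly connected DFA has either few images or few kernel classes of minimum-rank words. Either alternative yields a short reset word.

## 2. Two tools

### 2.1 Passing to two letters

Call a state *oblivious* if all letters are defined on it and send it to the same state. The next lemma uses the standard encoding of [14, Lemma 6], but does not copy oblivious states. Another economical reduction to two letters appears in [4].

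**Lemma 3.** Let $A$ be a PFA with state set $Q$ and $k$ letters, at least one of which is total. Let $R\subseteq Q$ contain all non-oblivious states. There is a binary PFA $B$ with state set $Q_B\supseteq Q$ of size $|Q|+(k-1)|R|$ such that:

1. If $A$ is a DFA, so is $B$. If $A$ is strongly connected, so is $B$.
2. If $S\subseteq Q$ can be reset in $A$, then it can be reset in $B$, and $\operatorname{rt}(B,S)\ge\operatorname{rt}(A,S)$.
3. If $Q$ can be reset in $A$, then $Q_B$ can be reset in $B$, and $\operatorname{rt}(B,Q_B)\ge\operatorname{rt}(A,Q)$.

*Proof.* Let the letters be $x_0,\dots,x_{k-1}$, with $x_{k-1}$ total. For $q\in R$, write $(q,0)=q$ and add states $(q,1),\dots,(q,k-1)$. Define letters $a,b$ by
$$
\begin{aligned}
(q,i)a&=(q,\min(i+1,k-1)), & (q,i)b&=qx_i &&(q\in R),\\
qa&=q, & qb&=qx_0 &&(q\in Q\setminus R).
\end{aligned}
$$
On $Q$, the word $a^ib$ acts exactly as $x_{\min(i,k-1)}$, and every $a^j$ is total and injective. Every binary word has the form $a^{i_1}b\cdots a^{i_l}b\,a^j$. It resets $S\subseteq Q$ if and only if the corresponding word of length $l$ resets $S$ in $A$. This proves 2.

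The word $a^{k-1}b$ is defined on $Q_B$ and maps it into $Q$. Also, a word that resets $Q_B$ resets $Q$. So 3 follows from 2.

Finally, every state of $B$ reaches $Q$ and is reachable from $Q$, and $a,b$ are total if all $x_i$ are. This proves 1. ∎

### 2.2 A small clock

We need to count exactly $h$ steps with $O(\log h)$ states and a bounded number of letters. We use a classical maximal-period linear feedback shift register, together with a counter for runs of ones in its output.

**Lemma 4.** For every $h\ge2$ there are a set $T$ of $O(\log h)$ states, subsets $Z_0,\dots,Z_h\subseteq T$, and partial maps $t_0,t_1,\rho,\rho'$ on $T$ with these properties.

- **(C1)** For $j<h$, exactly one of $t_0,t_1$ is defined on $Z_j$, and it maps $Z_j$ onto $Z_{j+1}$. Neither is defined on $Z_h$.
- **(C2)** The map $\rho$ is total, and $T\rho=Z_j\rho=Z_0$ for all $j$.
- **(C3)** The map $\rho'$ is a restriction of $\rho$. It is defined on $Z_j$ if and only if $j=h$.
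- **(C4)** Every state of $T$ is reachable, using $t_0$ and $t_1$, from one of three states, called the *clock roots*.

*Proof.* Let $\ell=\lceil\log_2(h+1)\rceil$, so that $2\le\ell\le h\le2^\ell-1$. Let $\alpha$ generate the multiplicative group of $\mathbb F_{2^\ell}$. Write field elements as $y=\sum_{i<\ell}y_i\alpha^i$ with $y_i\in\mathbb F_2$, and let $\alpha^\ell=\sum_{i<\ell}c_i\alpha^i$. Here $c_0=1$.

Put $\lambda(y)=y_{\ell-1}$. The linear map $y\mapsto(\lambda(\alpha^jy))_{0\le j<\ell}$ is injective: if $i$ is the largest index with $y_i=1$, then $\lambda(\alpha^{\ell-1-i}y)=1$. Hence exactly one element $y^*$ is mapped to $(1,\dots,1)$, and $y^*\neq0$. Set
$$y^{(j)}=\alpha^{j-(h-\ell)}y^*,\qquad e_j=\lambda(y^{(j)}).$$
Then $e_j\cdots e_{j+\ell-1}=1^\ell$ if and only if $j\equiv h-\ell\pmod{2^\ell-1}$. So the first occurrence of $1^\ell$ in $e_0e_1\cdots$ ends at $e_{h-1}$. Let $\nu_j$ be the number of trailing ones of $e_0\cdots e_{j-1}$. Then $\nu_j<\ell$ for $j<h$, and $\nu_h=\ell$.

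Let $T$ consist of the pairs $(i,b)$ with $0\le i<\ell$ and $b\in\mathbb F_2$, together with states $\omega_0,\dots,\omega_\ell$. For $e\in\{0,1\}$ define
$$
\begin{gathered}
(i,b)t_e=(i+1,\;b+ec_{i+1})\quad(i<\ell-1),\qquad(\ell-1,e)t_e=(0,e),\\
\omega_it_0=\omega_0,\qquad \omega_it_1=\omega_{i+1}\quad(i<\ell).
\end{gathered}
$$
Leave $t_e$ undefined on $(\ell-1,1-e)$ and on $\omega_\ell$. Put
$$Z_j=\{(i,y^{(j)}_i):0\le i<\ell\}\cup\{\omega_{\nu_j}\}.$$
On the pairs encoding $y$, only $t_{\lambda(y)}$ is defined, and it produces the pairs encoding $\alpha y$. This gives (C1).

Define $(i,b)\rho=(i,y_i^{(0)})$ and $\omega_i\rho=\omega_0$. Obtain $\rho'$ by making $\rho$ undefined on $\omega_0,\dots,\omega_{\ell-1}$. This gives (C2) and (C3). For (C4), take $(0,0)$, $(0,1)$ and $\omega_0$. ∎

## 3. Careful synchronization: proof of Theorem 1(a)

As in the constructions over growing alphabets (see [8, 12, 13]), we simulate a ternary counter. Here its digits circulate through a queue.

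### Construction

Fix $m\ge2$. The state set $Q$ of the PFA $A_m$ has three parts:

- *Cells* $0,\dots,m$, where cell $i$ consists of the states $(i,d)$ with $d\in\{0,1,2\}$. Cell $0$ is the *head*.
- Four *control states*: $\mathsf{init}$, $\mathsf{carry}$, $\mathsf{copy}$, $\mathsf{done}$.
- A disjoint copy of the clock of Lemma 4 with $h=m$.

Every letter maps $(i,d)$ to $(i-1,d)$ for $i\ge1$. The *ordinary letters* act on the remaining states as in the table below, where $e\in\{0,1\}$. A head entry $d\to d'$ means $(0,d)\mapsto(m,d')$. Unlisted transitions are undefined.

| Letter | Control | Head | Clock |
|---|---|---|---|
| $\mathrm{erase}_e$ | $\mathsf{init}\to\mathsf{init}$ | $0,1,2\to0$ | $t_e$ |
| $\mathrm{wrap}_e$ | $\mathsf{carry}\to\mathsf{carry}$ | $2\to0$ | $t_e$ |
| $\mathrm{inc}_e$ | $\mathsf{carry}\to\mathsf{copy}$ | $0\to1$; $1\to2$ | $t_e$ |
| $\mathrm{keep}_e$ | $\mathsf{copy}\to\mathsf{copy}$ | $d\to d$ for all $d$ | $t_e$ |
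| $\#$ | $\mathsf{init},\mathsf{copy}\to\mathsf{carry}$; $\mathsf{carry}\to\mathsf{done}$ | $0,1,2\to0$ | $\rho'$ |
| $r$ | all four $\to\mathsf{init}$ | $0,1,2\to0$ | $\rho$ |

The eight letters in the first four rows are *step letters*.

The *roots* of $A_m$ are $\mathsf{init}$, the three states of cell $m$, and the three clock roots. We add the following *exit letters*, which also shift cells $1,\dots,m$:

- The letter $f$ maps the head, the clock and $\mathsf{done}$ to $\mathsf{done}$. It is undefined on the other control states.
- For each root $p$, the letter $\psi_p$ maps $\mathsf{done}$ to $p$. It is undefined on the head, the clock and the other control states.

Thus $A_m$ has 18 letters and $3m+O(\log m)$ states, of which only $O(\log m)$ are non-oblivious. Its only total letter is $r$.

### Rounds

A *round* is a word consisting of $m$ step letters followed by $\#$. During a round, the contents of cells $0,\dots,m$ pass through the head in this order, and each returns, possibly rewritten, to its original cell.

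Call $X\subseteq Q$ *initial* if it meets every cell, its only control state is $\mathsf{init}$, and its clock part is $Z_0$. For example, $Qr$ is initial.

Apply successive rounds to an initial set. By (C1), (C3) and the table, exactly one round is defined at each stage until the control reaches $\mathsf{done}$. The rounds act as follows.

- The first round uses erase letters. It leaves exactly the digit $0$ active in each cell, with control $\mathsf{carry}$ and clock $Z_0$.
- Each later round treats cells $0,\dots,m-1$ as a ternary number, least significant digit first. It changes the initial run of 2s to 0s, increments the next digit, and copies the rest. If the number was below $3^m-1$, it increases by one and the control returns to $\mathsf{carry}$. If the number was $3^m-1$, the control becomes $\mathsf{done}$. The clock returns to $Z_0$.

So from any initial set, the control reaches $\mathsf{done}$ after exactly $3^m+1$ rounds.

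### Synchronization and strong connectivity

The letter $r$, followed by these $3^m+1$ rounds and then by $f^{m+1}$, is defined on $Q$ and maps it to $\{\mathsf{done}\}$. In particular, every state reaches $\mathsf{done}$. The letters $\psi_p$ lead from $\mathsf{done}$ to all roots, and every state is reachable from a root. Hence $A_m$ is strongly connected.

### Lower bound

Let $w$ reset $Q$. Its first letter is $r$. Wherever it is defined, an ordinary letter maps cell $i$ into cell $i-1$ modulo $m+1$. A word of ordinary letters defined on $Q$ therefore leaves an active state in every cell. Consequently $w$ contains an exit letter.

Write the prefix before the first exit letter as $v'rv''$, where $v''$ contains no $r$. From the first letter to the end of this prefix, exactly one control state is active. By (C1)–(C3), the active clock states always form one of the sets $Z_j$. Hence $Qv'r$ is initial.

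An exit letter requires the active control state to be $\mathsf{done}$, so $v''$ ends with $\#$. By (C1) and (C3), $v''$ is then a concatenation of rounds. There must be $3^m+1$ of them, so $\operatorname{rt}(A_m,Q)\ge3^m$.

Lemma 3 now gives a binary strongly connected PFA whose state set can be reset, but only by words of length at least $3^m$. It has at most $3m+c\log m$ states, for an absolute constant $c$. Taking $m=\lfloor(n-c\log n)/3\rfloor$ proves Theorem 1(a). ∎

## 4. Subset synchronization: proof of Theorem 1(b) and (c)

We now store one bit per state, according to whether that state is active. As in Burkhard's construction [5], the automaton runs through sets of a fixed size. This was done over large constant alphabets, for other problems, in [6, 13].

An undefined transition can verify that a state is inactive, but not that it is active. We overcome this with two clocks, which force exactly half of the stored bits to be verified as zeros.

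### 4.1 Enumerating balanced words

Define a partial map $\sigma$ on binary words by
$$\sigma(1^i0^j1\,x\,v)=x\,1^i0^j1\,v\qquad(i\ge0,\ j\ge1,\ x\in\{0,1\},\ v\in\{0,1\}^*).$$
It moves the bit following the first factor $01$ to the front. This is the *cool-lex* rule of Ruskey and Williams [11]. We include a proof of the property we need.

**Lemma 5** ([11]). Let $s,t\ge1$. The $\sigma$-orbit of $01^t0^{s-1}$ visits every word with $s$ zeros and $t$ ones other than $1^t0^s$. It ends at $1^{t-1}0^s1$, where $\sigma$ is undefined.

*Proof.* We use induction on $s+t$. Note that $\sigma(vx)=\sigma(v)x$ whenever $\sigma(v)$ is defined.

First, the orbit visits all the required words ending in $0$ and reaches $z=01^{t-1}0^{s-1}1$. For $s=1$, there are no such words and the orbit starts at $z$. For $s\ge2$, append $0$ to the orbit for $(s-1,t)$. The resulting sequence ends at $1^{t-1}0^{s-1}10$, which $\sigma$ maps to $z$.

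If $t=1$, then $z=0^s1$ is the only word ending in $1$, and we are done. If $t\ge2$, append $1$ to the orbit for $(s,t-1)$. The resulting sequence runs from $z$ to $1^{t-2}0^s11$ and visits all words ending in $1$ except $1^{t-1}0^s1$. One more application of $\sigma$ gives that word. ∎

Read a pair $(u,v)$ of binary words of equal length as a word over $\{0,1\}^2$. Consider the disjoint languages
$$L_{\rm next}=\{(u,\sigma(u)):\sigma(u)\text{ defined}\},\qquad L_{\rm last}=\{(u,u):\sigma(u)\text{ undefined}\}.$$
Both are regular. Indeed, $\sigma(u)$ is defined exactly when there is a position $p\le|u|$ with $u_{p-2}u_{p-1}=01$. For the least such $p$, the equation $v=\sigma(u)$ says that
$$v_1=u_p,\qquad v_i=u_{i-1}\ \ (2\le i\le p),\qquad v_i=u_i\ \ (i>p).$$
A finite automaton can check this by remembering $v_1$ and the last two bits of $u$.

Fix a DFA $M$ over $\{0,1\}^2$ that recognizes these two languages with accepting sets $F_{\rm next}$ and $F_{\rm last}$. Assume that all its states are reachable from its start state $q_0$. The size of $M$ is an absolute constant.

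For $(u,v)$ in either language and $0\le j\le |u|$, we have
$$k_j:=1+\sum_{i\le j}(u_i-v_i)\in\{0,1,2\},\qquad k_0=k_{|u|}=1.\tag{1}$$
For $L_{\rm last}$ this is clear. For $L_{\rm next}$, the sum equals $u_j-u_p$ when $1\le j<p$, and equals $0$ when $j\ge p$.

### 4.2 A partial automaton

Fix $h\ge2$ and put $m=2h$. The PFA $P_h$ has the following states:

- queue states $0,\dots,m$, where $0$ is the *head*;
- buffer states $\beta_1,\beta_2$;
- control states, namely the states of $M$ and a state $\mathsf{done}$;
- two copies $T^0,T^1$ of the clock of Lemma 4 with parameter $h$;
- a state $D$, fixed by all letters.

Every letter maps the queue state $i$ to $i-1$ for $i\ge1$.

There are eight *step letters* $[x,y,e]$ with $x,y,e\in\{0,1\}$, to be thought of as "read $x$, write $y$". Such a letter acts on $M$ as $(x,y)$ and is undefined on $\mathsf{done}$. It acts as $t_e$ on $T^x$ and as the identity on $T^{1-x}$. On the head and the buffer it acts as follows.

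| $(x,y)$ | Image of the head | Image of $\beta_1$ | Image of $\beta_2$ |
|---|---|---|---|
| $(0,0)$ | undefined | $\beta_1$ | $\beta_2$ |
| $(1,1)$ | $m$ | $\beta_1$ | $\beta_2$ |
| $(1,0)$ | $\beta_1$ | $\beta_2$ | undefined |
| $(0,1)$ | undefined | $m$ | $\beta_1$ |

There are two further letters.

- The letter $\#$ maps $F_{\rm next}$ to $q_0$ and $F_{\rm last}$ to $\mathsf{done}$. It fixes both buffer states and acts as $\rho'$ on both clocks. It is undefined on the head and on the other control states.
- The letter $f$ maps $\mathsf{done}$, the head, the buffer and both clocks to $D$. It is undefined on the states of $M$.

For a word $u=u_1\cdots u_m$ with $h$ zeros and $h$ ones, let $S(u)$ consist of
$$\{j-1:u_j=1\}\cup\{\beta_1,q_0,D\}$$
together with the set $Z_0$ of each clock. In this section, a *round* is any word of step letters followed by one $\#$.

**Lemma 6.** Exactly one round is defined on $S(u)$. If $\sigma(u)$ is defined, this round maps $S(u)$ onto $S(\sigma(u))$. Otherwise it takes the control to $\mathsf{done}$.

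*Proof.* Suppose a round is defined on $S(u)$. By (C1) and (C3), it has exactly $h$ step letters with $x=0$ and exactly $h$ with $x=1$. Write its step letters as $[x_j,y_j,e_j]$ for $1\le j\le m$.

Anything written to state $m$ during the round needs $m$ further letters to reach the head. So just before step $j$, the head is active if and only if $u_j=1$. Just before $\#$ it is inactive, because $m\notin S(u)$.

Letters with $x=0$ are undefined on the head, so $x_j=0$ implies $u_j=0$. Both $x_1\cdots x_m$ and $u$ have exactly $h$ zeros, so these words are equal. Since $\#$ is defined on the active control state, $y=y_1\cdots y_m$ equals $\sigma(u)$ if that is defined, and equals $u$ otherwise. The bits $e_j$ are determined by (C1). This proves uniqueness.

Now consider the round just described. It is defined on the active queue, clock and control states. We claim that after step $j$ the active buffer states are exactly the $\beta_i$ with $i\le k_j$, where $k_j$ is given by (1) for the pair $(u,y)$. We also claim that step $j$ activates $m$ exactly when $y_j=1$. Both claims follow by induction:

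- A step with $x_j=y_j$ leaves the buffer unchanged and copies the head bit to $m$.
- At a step $(1,0)$, we have $k_{j-1}\le1$ by (1). So $\beta_2$ is inactive, the step is defined, and the active head moves into the buffer.
- At a step $(0,1)$, we have $k_{j-1}\ge1$ by (1). So $\beta_1$ is active and moves to $m$, while $\beta_2$, if active, moves to $\beta_1$.

Thus the round is defined, and it ends with only $\beta_1$ active in the buffer. The bit written at step $j$ is shifted $m+1-j$ times, so it ends at position $j-1$. After $\#$, the state $m$ is inactive and both clocks are at $Z_0$. The control is $q_0$ if $\sigma(u)$ is defined, and $\mathsf{done}$ otherwise. ∎

Put $S=S(01^h0^{h-1})$. It has three properties.

- **(P1)** If $v$ contains no $f$ and is defined on $S$, then $Sv$ contains $D$ and exactly one control state.
- **(P2)** If $v$ contains no $f$ and $vf$ is defined on $S$, then $|vf|\ge\binom{2h}{h}$.
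- **(P3)** Some word is defined on $S$ and maps it to $\{D\}$.

Property (P1) is immediate. In (P2), the control state after $v$ must be $\mathsf{done}$. So $v$ ends with $\#$ and is a concatenation of rounds. By Lemmas 5 and 6, there are at least $\binom{2h}h-1$ of them. For (P3), apply rounds until the control is $\mathsf{done}$, and then apply $f^{m+1}$.

Let $R$ be the set of all states of $P_h$ other than the queue states $1,\dots,m$. Then $|R|=O(\log h)$, and all states outside $R$ are oblivious.

### 4.3 Proof of Theorem 1(b)

Add a state $\bot$ fixed by all letters, and redirect all undefined transitions to it. In the resulting DFA, $S$ can be reset by (P3).

Since $D\in S$ is fixed, any word that resets $S$ maps it to $\{D\}$. It is therefore defined on $S$ in $P_h$. It contains $f$ by (P1), so by (P2) its length is at least
$$\binom{2h}h\ge\frac{4^h}{2h+1}.$$
Lemma 3 gives a binary DFA with $2h+O(\log h)$ states and the same lower bound. We can take $h=n/2-O(\log n)$, which proves (b). ∎

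### 4.4 Proof of Theorem 1(c)

We use Vorel's swap congruence construction [14], arranged so that the queue stays oblivious. Define a DFA whose states are the pairs $(q,\epsilon)$, with $q$ a state of $P_h$ and $\epsilon\in\{+,-\}$. A letter $x$ of $P_h$ acts by
$$(q,\epsilon)x=\begin{cases}(qx,\epsilon)&\text{if }qx\text{ is defined},\\(D,-\epsilon)&\text{otherwise.}\end{cases}$$
The *roots* of $P_h$ are $m$, $\beta_1$, $q_0$ and the six clock roots. Every state of $P_h$ is reachable from a root. For each root $p$, add a letter $\psi_p$ with
$$
\begin{aligned}
(i,\epsilon)\psi_p&=(i-1,\epsilon)&&(1\le i\le m),\\
(D,\epsilon)\psi_p&=(p,\epsilon),\\
(q,\epsilon)\psi_p&=(p,-\epsilon)&&(q\in R\setminus\{D\}).
\end{aligned}
$$

This DFA is strongly connected. The word $f^{m+1}$ sends every state to $(D,+)$ or $(D,-)$. The word $\psi_{q_0}f$ exchanges these two states. From $(D,\epsilon)$ we reach $(p,\epsilon)$ for every root $p$, and hence every $(q,\epsilon)$.

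Every letter commutes with the change of sign. So a set containing an *opposite pair* $\{(q,+),(q,-)\}$ can never be reset.

By (P3), $S\times\{+\}$ can be reset. Let $w$ be any word that resets it. Let $v$ be the longest prefix of $w$ that contains neither $f$ nor any $\psi_p$ and is defined on $S$ in $P_h$. By (P1), the active set after $v$ contains $(D,+)$ and $(q,+)$ for some control state $q$. Hence $v\ne w$. Let $x$ be the next letter of $w$.

- If $x=\psi_p$, then $(p,+)$ and $(p,-)$ both become active, which is impossible.
- If $x$ is a letter of $P_h$ that is not defined on $Sv$, then $(D,+)$ and $(D,-)$ both become active, which is also impossible.

By the maximality of $v$, it follows that $x=f$ and that $vf$ is defined on $S$. Property (P2) gives $|w|\ge4^h/(2h+1)$.

The DFA has 19 letters and $4h+O(\log h)$ states. All states outside $R\times\{+,-\}$ are oblivious. Lemma 3 gives a binary strongly connected DFA with $4h+O(\log h)$ states and the same lower bound. Taking $h=n/4-O(\log n)$ proves (c). ∎

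## 5. The upper bound: proof of Theorem 2

### 5.1 Counting exact transversals

Let $\mathcal I$ be a family of subsets of a finite set $V$ whose union is $V$. An *exact transversal* is a set $K\subseteq V$ with $|K\cap I|=1$ for all $I\in\mathcal I$. Two points are *twins* if they lie in exactly the same members of $\mathcal I$. This partitions $V$ into *twin classes*.

A partition into triples has $3^{|V|/3}$ exact transversals, which exceeds $2^{|V|/2}$. However, it has only $|V|/3$ twin classes. The next lemma gives a general trade-off between the two quantities. Its proof is a weighted branching argument in the spirit of the Moon–Moser theorem [9].

**Lemma 7.** If $|V|=n$ and there are $\tau$ twin classes, then the number of exact transversals is at most $(3/2)^n(8/9)^\tau$.

*Proof.* Give a twin class of size $s$ the weight
$$\gamma(s)=\tfrac89\left(\tfrac32\right)^s=\left(\tfrac43\right)^s\left(\tfrac98\right)^{s-1}.$$
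The values are $\frac43,2,3,\frac92,\dots$, so $\gamma(s)\ge s$.

For a union $Y$ of twin classes, let $g(Y)$ be the product of their weights. Then $g(Y)\ge(4/3)^{|Y|}$. If $Y$ contains two distinct twins, then $g(Y)\ge\frac98(4/3)^{|Y|}$.

We prove by induction on $|V|$ that there are at most $g(V)$ exact transversals. This is clear if $V=\emptyset$ or $\emptyset\in\mathcal I$, so assume neither holds.

For $x\in V$, let $N(x)$ be the union of the members containing $x$. It is a union of twin classes. If $K$ is an exact transversal containing $x$, then $K\cap N(x)=\{x\}$. So $K\setminus\{x\}$ is an exact transversal of the family
$$\{J\setminus N(x):J\in\mathcal I,\ x\notin J\}$$
on $V\setminus N(x)$. No point outside $N(x)$ lies in a member containing $x$. Therefore this family covers $V\setminus N(x)$ and has the same twin classes there as $\mathcal I$. By induction, at most $g(V)/g(N(x))$ exact transversals contain $x$.

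Choose $I\in\mathcal I$ with $g(I)$ minimal, and put $d=|I|$. No member is a proper subset of $I$. For $x\in I$, put
$$\theta(x)=g(N(x))/g(I)=g(N(x)\setminus I)\ge1.$$
Every exact transversal contains a point of $I$, so it suffices to prove
$$W:=\sum_{x\in I}\frac1{\theta(x)}\le g(I).\tag{2}$$
If $x\in I\cap J$ with $J\in\mathcal I$, then $g(N(x))\ge g(I\cup J)=g(J)\,g(I\setminus J)$. Since $g(J)\ge g(I)$, we obtain
$$\theta(x)\ge g(I\setminus J).\tag{3}$$

*Case 1: $N(x)\ne I$ for all $x\in I$.* Then every $\theta(x)\ge4/3$, so $W\le3d/4$. Over positive integers, $d(3/4)^{d+1}$ has maximum $243/256$, attained at $d=3$ and $d=4$. Hence $W\le(4/3)^d\le g(I)$.

*Case 2: $N(x_0)=I$ for some $x_0\in I$.* Then $I$ is the only member containing $x_0$. Let $E$ be the twin class of $x_0$, and let $s=|E|$. Every member other than $I$ is disjoint from $E$. Every $x\in I\setminus E$ lies in such a member, since it is not a twin of $x_0$. By (3), $\theta(x)\ge\gamma(s)$ for all $x\in I\setminus E$.

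If $s\ge2$, then
$$W\le s+\frac{d-s}2\le s\Bigl(1+\frac{d-s}4\Bigr)\le\gamma(s)\left(\tfrac43\right)^{d-s}\le g(I).$$

Suppose $s=1$. Then $W\le1+\frac34(d-1)=(3d+1)/4$. This is at most $(4/3)^d$ for $d=1,2,5$. The same follows for all $d\ge5$, because $(3d+4)/(3d+1)\le4/3$ in that range. It remains to treat $d\in\{3,4\}$.

- If $I$ contains two distinct twins, then $g(I)\ge\frac98(4/3)^d$. So (2) follows from $\frac52\le\frac83$ for $d=3$, and from $\frac{13}4\le\frac{32}9$ for $d=4$.
- Otherwise, take distinct $x,y\in I\setminus\{x_0\}$. Some member $J$ contains exactly one of them, say $x$. Then $J\ne I$, so $J$ misses both $y$ and $x_0$. By (3), $\theta(x)\ge16/9$, and so $W\le\frac{3d+1}4-\frac3{16}$. Now (2) follows from $\frac{37}{16}\le\frac{64}{27}$ for $d=3$, and from $\frac{49}{16}\le\frac{256}{81}$ for $d=4$. ∎

### 5.2 Automata with few images

Let $\Delta(n)$ be the least integer with the following property: for every set of permutations of at most $n$ points, each element of the group they generate is a product of at most $\Delta(n)$ of them, without inverses. We use the published bound
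$$\Delta(n)\le e^{(1+o(1))\sqrt{n\ln n}}.\tag{4}$$
It follows from the work of Babai and Seress [2] and Babai [1], and is stated in this form in [10, Section 1].

The next lemma is Panteleev's argument [10], applied only to the images that actually occur.

**Lemma 8.** Suppose a DFA with state set $Q$ of size $n$ has $H$ distinct images $Qw$. Then every word acts on $Q$ in the same way as some word of length at most $H(2\Delta(n)+1)$.

*Proof.* Consider the digraph whose vertices are the images, with an edge $X\to Xx$ for each letter $x$. A word traces a walk from $Q$, and this walk never returns to a strongly connected component it has left.

Consider the part $X_0,\dots,X_l$ of the walk inside one component with $c$ vertices, and let $x_1\cdots x_l$ be its label. All sets in the component have the same size, so walks inside it induce bijections.

Choose bijections $\phi_i:X_0\to X_i$ and $\chi_i:X_i\to X_0$ induced by words of length less than $c$, with $\phi_0$ the identity. Let $G$ be the permutation group on $X_0$ generated by the words of length less than $2c$ that map $X_0$ onto itself. Composing from left to right, we have
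$$\phi_{i-1}x_i\phi_i^{-1}=(\phi_{i-1}x_i\chi_i)(\phi_i\chi_i)^{-1}\in G.$$
Multiplying over $i$ shows that $x_1\cdots x_l$ acts on $X_0$ as $\pi\phi_l$ for some $\pi\in G$. We may therefore replace this factor by a word of length at most $2c\Delta(n)+c-1$.

Do this in every component visited, keeping the single letters between components. The component sizes sum to at most $H$, which gives the bound. ∎

### 5.3 Completing the proof

Let $A$ be a strongly connected DFA with state set $Q$ of size $n$, and suppose $S\subseteq Q$ can be reset. Let $\mu=\min_w|Qw|$, and let
$$\mathcal I=\{Qw:|Qw|=\mu\}$$
be the family of minimal images. These sets, and the kernel classes used below, are standard objects in work on the road coloring problem; see [7].

If $I\in\mathcal I$, then $Iw\in\mathcal I$ for every word $w$. By strong connectivity, $\mathcal I$ therefore covers $Q$. Let $\tau$ be its number of twin classes and $\kappa$ its number of exact transversals. We bound $\operatorname{rt}(A,S)$ in two ways.

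**First bound.** Every image $Qw=\bigcup_{I\in\mathcal I}Iw$ is a union of members of $\mathcal I$, and hence of twin classes. So there are at most $2^\tau$ images. By Lemma 8,
$$\operatorname{rt}(A,S)\le2^\tau(2\Delta(n)+1).\tag{5}$$

**Second bound.** There is a word $z$ with $|Qz|=\mu$ and $|z|\le n^3$. Indeed, if $|Qv|>\mu$, then some word merges two states of $Qv$. A shortest word merging these two states has length at most $\binom n2$. Append it to $v$, and repeat fewer than $n$ times.

Let $u=u_1\cdots u_L$ be a shortest word such that $uz$ resets $S$, and write $Suz=\{p\}$. For $0\le i\le L$, put
$$K_i=\{q\in Q:\ q\,u_{i+1}\cdots u_L\,z=p\}.$$
For each $I\in\mathcal I$, the set $Iu_{i+1}\cdots u_Lz$ has size $\mu$ and is contained in $Qz$. So this word maps $I$ bijectively onto $Qz$. Since $p\in Qz$, we get $|K_i\cap I|=1$. Thus every $K_i$ is an exact transversal.

Suppose $K_i=K_j$ with $i<j$. Then $Su_1\cdots u_i\subseteq K_j$, so $u_1\cdots u_iu_{j+1}\cdots u_Lz$ resets $S$. This contradicts the choice of $u$. The sets $K_i$ are therefore distinct, and
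$$\operatorname{rt}(A,S)\le\kappa+n^3.\tag{6}$$

**Combining the bounds.** If $\tau\le n/2$, then (4) and (5) give $\operatorname{rt}(A,S)\le2^{n/2+O(\sqrt{n\log n})}$. If $\tau>n/2$, then Lemma 7 gives
$$\kappa\le\left(\tfrac32\right)^n\left(\tfrac89\right)^{n/2}=2^{n/2},$$
and (6) gives $\operatorname{rt}(A,S)\le2^{n/2}+n^3$. This proves Theorem 2. ∎
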